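\documentclass[11pt]{amsart}
\usepackage[top=1.3in, bottom=1.3in, left=1.3in, right=1.3in]{geometry}
\usepackage{amssymb,mathtools,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Near}{\mathsf{N}}
\newcommand{\Far}{\mathsf{F}}

\title[Random central-firing sorts with probability one third]{Random central-firing of an odd number of chips sorts with probability one third}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Root system chip-firing grew out of Propp's labeled chip-firing, which is central-firing in Type~A. Started from the origin, this process always sorts an even number of chips, but it need not sort an odd number. Hopkins, McConville, and Propp conjectured that a random run with an odd number $n$ of chips sorts with probability tending to $1/3$, for each of three natural meanings of ``random.'' We prove their conjecture for the two meanings in which the moves are chosen one step at a time, and for a general class of such rules, with a stretched exponentially small error. For the third meaning, a uniformly random run, we prove that all but $O(n^{\varepsilon})$ chips end in the correct place with high probability, and we reduce the conjecture to a statement about unlabeled chips.
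\end{abstract}

\maketitle

\section{Introduction and statement of results}

Galashin, Hopkins, McConville, and Postnikov~\cite{GHMP1,GHMP2} introduced a family of processes on the weight lattice of a root system in which each move adds a positive root. Their \emph{interval-firing} processes are confluent. The numbers of weights with a given stabilization are the Ehrhart-like polynomials, for which Hopkins and Postnikov~\cite{HP} found a positive formula in the symmetric case. These processes were designed as deformations of \emph{central-firing},
\[\lambda\longrightarrow\lambda+\alpha \quad\text{whenever $\langle\lambda,\alpha^\vee\rangle=0$ and $\alpha\in\Phi^+$},\]
which is not confluent in general. When confluence fails, one asks instead how likely each stable outcome is. Here we answer this question for the example with which the subject began.

In Type $A_{n-1}$, a vector $\lambda\in\mathbb{Z}^n$ records the positions of chips $1,\ldots,n$ on a line. A move takes two chips $i<j$ at the same site, and sends $i$ one step right and $j$ one step left. This is Propp's \emph{labeled chip-firing}. A \emph{run} is a maximal sequence of moves starting from $\lambda=0$. Hopkins, McConville, and Propp~\cite{HMP} proved that for even~$n$ every run sorts the chips. Klivans and Liscio~\cite{KL} gave another proof and extended the result; see~\cite{IKL} for recent work on other graphs.

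From now on $n=2m+1$ is odd. Every run then ends at a permutation of the Weyl vector $\rho=(m,m-1,\ldots,-m)$, and the run \emph{sorts} if it ends at $\rho$ itself. Call the set of all chips at an occupied site a \emph{pile}. Three ways to choose a random run were proposed in~\cite{HMP}:
\begin{enumerate}[(1)]
\item at each step, choose uniformly among all available moves;
\item at each step, choose uniformly a pile with at least two chips, and then choose uniformly a pair of chips in it;
\item choose uniformly among all runs.
\end{enumerate}

\begin{conj}[Hopkins, McConville, and Propp~\cite{HMP}] \label{conj:main}
Under each of these protocols, the probability of sorting tends to $1/3$ as $m\to\infty$.
\end{conj}

As they observed, the last move always takes place at a pile of three chips, so the probability is at most $1/3$. The conjecture says that none of the roughly $m^3/3$ earlier moves does lasting damage. We know of no earlier proof even that the probability stays away from zero.

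Fix a function $\gamma\colon\{2,3,\ldots\}\to[1,\infty)$ with $\gamma(2)=1$. The \emph{$\gamma$-protocol} chooses a pile of size $h\geq2$ with probability proportional to $\gamma(h)$, and fires a uniformly random pair in it. Protocols (1) and (2) are the cases $\gamma(h)=\binom h2$ and $\gamma(h)=1$.

\begin{thm} \label{thm:main}
For every $\gamma$ there is $c>0$ such that for all large $m$ the $\gamma$-protocol satisfies
\[\tfrac13-e^{-m^c}\;\leq\;\Pr(\text{the run sorts})\;\leq\;\tfrac13 .\]
In particular, Conjecture~\ref{conj:main} holds for protocols (1) and (2).
\end{thm}

The proof treats the labels and the positions separately. Let $\lambda_{\mathrm{dom}}$ be the weakly decreasing rearrangement of $\lambda$. The \emph{schedule} of a run is its sequence of dominant weights $\lambda_{\mathrm{dom}}$, that is, the run with its labels erased. A \emph{random run with a given schedule} fires a uniformly random pair from the prescribed pile at each step. Each $\gamma$-protocol, conditioned on its schedule, is of this form. So is protocol (3), since the number of choices at each step depends only on the schedule.

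We follow a schedule through the root order of dominant weights, which is also a main tool of~\cite{HP}; see~\cite{Stembridge}. Write
\[\rho-\lambda_{\mathrm{dom}}=\sum_{k=1}^{n-1}w_k\,\alpha_k, \qquad \alpha_k=e_k-e_{k+1}.\]
The \emph{heights} $w_k$ decrease to $0$ during a run. Put $\ell(k)\coloneqq\min(k,n-k)$. A schedule is \emph{$B$-balanced} if at some time $\max_k w_k>4B$ while $w_k=0$ for all $k$ with $\ell(k)\leq 2B$. Informally, the two ends of the line finish well before the run does. Finally, let $\bar\lambda$ be the configuration that would result if the last move fired the smallest and the largest of its three chips.

\begin{thm} \label{thm:schedule}
Fix $0<\varepsilon<1$ and put $B=\lceil m^\varepsilon\rceil$. There is $c>0$ such that, for all large~$m$ and for \emph{every} schedule, a random run with that schedule has the following properties with probability at least $1-e^{-m^c}$:
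\begin{enumerate}[(a)]
\item $\bar\lambda_i=\rho_i$ for all $B<i\leq n-B$;
\item if the schedule is $B$-balanced, then $\bar\lambda=\rho$.
\end{enumerate}
\end{thm}

\begin{thm} \label{thm:balanced}
For every $\gamma$ there is $c>0$ such that, for all large $m$, the schedule of the $\gamma$-protocol is $\lceil m^{1/50}\rceil$-balanced with probability at least $1-e^{-m^c}$.
\end{thm}

These two results imply Theorem~\ref{thm:main}. Indeed, $\bar\lambda$ is determined before the last move, and the run sorts exactly when $\bar\lambda=\rho$ and the last move is the correct one out of three. They also show that with high probability the outcome differs from $\rho$ by at most one adjacent transposition. Part (a) of Theorem~\ref{thm:schedule} applies to protocol (3) as well. However, we have not proved that protocol (3) is balanced, so Conjecture~\ref{conj:main} remains open in that case.

Some of our tools come from the study of exclusion processes. The exponential change of variables in Section~\ref{sec:confine} is a version of G\"artner's discrete Cole--Hopf transform~\cite{Gartner}; related exponential weights are used in~\cite{GPR}. The waiting time recursion in Section~\ref{sec:balanced} is that of the corner growth model~\cite{Rost}, and a similar grid of moves is central to~\cite{KL}. The new difficulty is that piles of more than two chips create disorder throughout the run, at places and times dictated by the schedule.

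In Section~\ref{sec:heights} we collect deterministic facts. In Section~\ref{sec:confine} we show that for every schedule the disorder is eventually confined to short range. In Section~\ref{sec:last} we show that it is then removed, proving Theorem~\ref{thm:schedule}. In Section~\ref{sec:balanced} we prove Theorem~\ref{thm:balanced}. Section~\ref{sec:future} lists some questions.

\section{Central-firing and root order} \label{sec:heights}

\subsection{Background on heights and slopes}

Write $\lambda_{\mathrm{dom}}=(x_1\geq\cdots\geq x_n)$. We call the indices \emph{ranks}; they increase from right to left along the line. The heights and their \emph{slopes} are
\[w_k=\sum_{i\leq k}(m+1-i-x_i),\qquad \sigma_k\coloneqq w_k-w_{k-1}=m+1-k-x_k .\]
We have $w_0=w_n=0$, and initially $w_k=k(n-k)/2$. The reflection $\lambda_i\mapsto-\lambda_{n+1-i}$ preserves the process and exchanges $w_k$ with $w_{n-k}$. This is what we mean by ``symmetry'' below.

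A pile of size $h$ occupies ranks $p+1,\ldots,p+h$. We call $p$ and $p+h$ its \emph{ends}, and we call $k$ \emph{interior} to it if $p<k<p+h$. Firing the pile raises $x_{p+1}$ and lowers $x_{p+h}$ by one. So it lowers $w_k$ by one for each interior $k$ and changes no other height. Since $\sigma_{k+1}-\sigma_k=x_k-x_{k+1}-1$,
\begin{equation}\label{eq:interior}
\sigma_{k+1}\geq\sigma_k-1,\quad\text{with equality if and only if $k$ is interior to a pile.}
\end{equation}
The next lemma is classical in substance; see~\cite{ALS,HMP}.

\begin{lemma} \label{lem:basic}
At all times $w_k\geq0$ for all $k$, and
\begin{equation}\label{eq:concave}
\sigma_j\leq\sigma_i+1\quad\text{for all $i<j$}.
\end{equation}
Every run is finite and ends with $w=0$, and its last move fires a pile of size three.
\end{lemma}

\begin{proof}
An interior $k$ satisfies $2w_k=w_{k-1}+w_{k+1}+1$, so $w_k\geq1$ whenever it is about to be lowered. Hence the heights stay nonnegative and runs are finite. When no move is available, $w$ is convex by~\eqref{eq:interior}, so $w=0$. Just before the last move, $w$ is the indicator function of the interior of the fired pile. The equation $2w_k=w_{k-1}+w_{k+1}+1$ then forces $h=3$.

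Inequality~\eqref{eq:concave} says $x_i-x_j\leq j-i+1$, which holds initially. A firing increases $x_i-x_j$ only if $i=p+1$ or $j=p+h$. If both $i$ and $j$ are ranks of the pile, the new difference is at most $2$. If $i=p+1$ and $j>p+h$, the new difference is one more than the old value of $x_{p+h}-x_j$, so it is at most $j-p-h+2\leq j-i+1$. The remaining case is symmetric.
\end{proof}

Summing~\eqref{eq:concave} gives, for $0<k<n$,
\begin{equation}\label{eq:slopes}
\sigma_i\leq\frac{w_k}{k}+1\quad(i\geq k),\qquad\qquad \sigma_i\geq-\frac{w_k}{n-k}-1\quad(i\leq k+1).
\end{equation}

\begin{lemma} \label{lem:pile}
Let $K\geq1000$ and $\ell(k)\geq10^4K$. Suppose that $k$ is interior to a pile of size $h$ and that $w_k\leq K\ell(k)+1$. Then every rank $i$ of the pile satisfies
\[-\frac{K\ell(k)}{n-k}-\frac{K}{100}\leq\sigma_i\leq1.01K.\]
In particular $h\leq2.1K$, and $h\leq1.04K$ if $k\leq n/100$.
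\end{lemma}

\begin{proof}
Put $t_+=w_k/k$ and $t_-=w_k/(n-k)$, both at most $K+1$. For $i<k$, \eqref{eq:slopes} gives $w_i\leq kt_++(k-i)(t_-+1)$ and $\sigma_i\leq w_i/i+1$. Together with the bound~\eqref{eq:slopes} for $i\geq k$, this shows
\[\sigma_i\leq t_++1+\frac{t_++t_-+1}{999}\leq1.01K\qquad\text{for all } i\geq k-\ell(k)/1000.\]
Symmetrically, the claimed lower bound holds for all $i\leq k+1+\ell(k)/1000$. Along a pile the slope drops by one at each rank, so the pile cannot leave the range in which both bounds hold.
\end{proof}

\subsection{Colors and cuts}

Fix a \emph{threshold} $b$. Color the chips $1,\ldots,b$ \emph{red} and the others \emph{blue}. When a red and a blue chip fire, the red one goes right. The following bounds are from~\cite{HMP}; we include a short proof.

\begin{lemma} \label{lem:range}
Blue chips always have position at most $(n-b)/2$, and red chips always have position at least $-b/2$.
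\end{lemma}

\begin{proof}
Let $a$ be the odd member of $\{n-b,n-b+1\}$, and let $S_k$ be the sum of the $k$ largest blue positions. We claim that $S_k$ never exceeds the integer $k(a-k)/2$. The sum $S_k$ can increase only when two blue chips fire and the $k$th and $(k+1)$st blue positions agree. At such a time $2S_k=S_{k-1}+S_{k+1}\leq k(a-k)-1$ by induction, so there is room to add one. Taking $k=1$ proves the first statement, and the second is symmetric.
\end{proof}

We say that there is a \emph{cut} at $k$ if $k\in\{0,n\}$ or $x_k>x_{k+1}$, and we denote it by the pair $(k,w_k)$. Firing a pile with ends $p$ and $p+h$ \emph{creates} cuts at $p+1$ and $p+h-1$, which coincide if $h=2$. Their \emph{parents} are the cuts at $p$ and $p+h$ just before the firing.

While $w_k$ is constant, $x_k-x_{k+1}=1+w_{k-1}-2w_k+w_{k+1}$ can only decrease. Hence every cut $(k,j)$ with $0<k<n$ is created by the firing that lowers $w_k$ from $j+1$ to $j$, and it exists during a single interval of time. No chip crosses it during that interval. The set of cuts and the parent relation depend only on the schedule.

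Let $r(k,j)$ be the number of red chips to the left of the cut $(k,j)$. Then there are $r+k-b$ blue chips to its right. The smaller of these two numbers is the \emph{error}
\[e(k,j)\coloneqq r(k,j)-(b-k)_+\geq0,\]
where $y_+\coloneqq\max(y,0)$. Their sum is
\begin{equation}\label{eq:trivial}
2e+|k-b|=2r+k-b\leq\min(n,\,k+b).
\end{equation}

\section{Confinement of errors} \label{sec:confine}

In this section we fix $\varepsilon$, a schedule, and a threshold $b$ with $m^\varepsilon\leq b\leq m$. We always assume that $m$ is large. An event is \emph{negligible} if its probability is at most $e^{-m^c}$, where $c>0$ depends only on $\varepsilon$. There are fewer than $n^3$ cuts, so we may take unions of negligible events over all cuts and thresholds.

\subsection{A comparison principle}

Fix $0<\theta\leq1/10$. The \emph{$\theta$-walk} on $\mathbb{Z}$ takes steps $\pm1$ with probabilities $e^{\pm\theta/2}/(2\cosh(\theta/2))$. The functions $1$ and $e^{-\theta k}$ are harmonic for it.

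\begin{lemma} \label{lem:step}
Suppose that a pile with ends $p$ and $p+h$ fires, where $\theta h\leq3/2$, and creates a cut at $k$. Let $\pi$ be the probability that the $\theta$-walk from $k$ reaches $p$ before $p+h$. Write $r_k,r_p,r_{p+h}$ for the values of $r$ at this cut and at its parents. Then, conditionally on the earlier moves,
\[\E\, e^{\theta r_k}\leq\pi e^{\theta r_p}+(1-\pi)e^{\theta r_{p+h}}.\]
\end{lemma}

\begin{proof}
The function $(e^s-1)/s^2$ decreases on $(0,3/2]$, because $se^s<2(e^s-1)$ there. Hence for integers $0\leq a\leq h$,
\begin{equation}\label{eq:pair}
\frac{a(a-1)}{h(h-1)}\leq\frac{a^2}{h^2}\leq\frac{e^{\theta a}-1}{e^{\theta h}-1}.
\end{equation}
Let $a=r_p-r_{p+h}$ be the number of red chips in the pile.

If $k=p+h-1$, then $\pi=(e^\theta-1)/(e^{\theta h}-1)$. Also $r_k=r_{p+h}+1$ if both fired chips are red, and $r_k=r_{p+h}$ otherwise. The claim rearranges to~\eqref{eq:pair}.

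If $k=p+1$, then $1-\pi=(1-e^{-\theta})/(1-e^{-\theta h})$. Also $r_k=r_p$ if both fired chips are blue, and $r_k=r_p-1$ otherwise. The claim rearranges to~\eqref{eq:pair} with $h-a$ in place of~$a$.
\end{proof}

Let $\D$ be a set of cuts with $0<k<n$. Let $\partial\D$ be the set of parents of members of $\D$ that do not themselves lie in $\D$. For $\mu>0$, we call the function $e^{\mu j-\nu k}$ of $(k,j)$ \emph{admissible} if the following holds just before each firing that creates a cut in $\D$: for every interior rank $i$ of the fired pile,
\begin{equation}\label{eq:admissible}
\mu\leq0.99\,\tau(\theta-\tau),\qquad\text{where }\tau\coloneqq\nu-\mu\,\frac{\sigma_i+\sigma_{i+1}}2 .
\end{equation}

\begin{lemma} \label{lem:compare}
Suppose that every firing that creates a cut in $\D$ has $\theta h\leq3/2$. Let $f$ be one of the functions $1$ and $e^{\theta(b-k)}$. Let $U(k,j)$ be a nonnegative linear combination of $1$, $e^{-\theta k}$, and admissible functions. Let $\mathcal{E}$ be the event that $e^{\theta r}\leq f+U$ on all of $\partial\D$. Then at every cut in $\D$,
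\[\E\big[(e^{\theta r}-f)\,\mathbf{1}_{\mathcal{E}}\big]\leq U.\]
\end{lemma}

\begin{proof}
Consider a firing that creates $(k,w_k-1)\in\D$, where $w$ denotes the heights before the firing. We first show
\begin{equation}\label{eq:super}
\pi\, U(p,w_p)+(1-\pi)\,U(p+h,w_{p+h})\leq U(k,w_k-1).
\end{equation}
This is an equality for $1$ and for $e^{-\theta k}$. For an admissible function put $G(i)=e^{\mu w_i-\nu i}$. At an interior rank, \eqref{eq:interior} gives $G(i\pm1)=G(i)e^{-\mu/2\mp\tau}$. So one step of the $\theta$-walk from $i$ multiplies $G$ on average by
\[e^{-\mu/2}\,\frac{\cosh(\theta/2-\tau)}{\cosh(\theta/2)}\leq e^{-\mu}.\]
The inequality holds because $\int_{|\theta/2-\tau|}^{\theta/2}\tanh y\,dy\geq0.99\,\tau(\theta-\tau)/2\geq\mu/2$. Therefore the mean of $G$ at the exit point of the walk from $k$ is at most $e^{-\mu}G(k)$, which is~\eqref{eq:super}.

Now put $z=e^{\theta r}-f$. It is nonnegative since $r\geq(b-k)_+$. Let $\mathcal{E}_t\supseteq\mathcal{E}$ be the event that $z\leq U$ at all cuts of $\partial\D$ that have appeared by step $t$. We claim that $\E[z\mathbf{1}_{\mathcal{E}_t}]\leq U$ at any cut of $\D$ created at step $t$. The event $\mathcal{E}_{t-1}\supseteq\mathcal{E}_t$ is determined before step $t$, and $f$ is harmonic. So Lemma~\ref{lem:step} bounds this expectation by the $\pi$-average of $\E[z\mathbf{1}_{\mathcal{E}_{t-1}}]$ over the parents. At each parent this last expectation is at most $U$, by induction or by the definition of $\mathcal{E}_{t-1}$. Now apply~\eqref{eq:super}.
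\end{proof}

\subsection{Shrinking the range of the errors}

For $A,K>0$ we define two events:
\begin{align*}
\Near(A,K)&\colon\ \text{every cut $(k,j)$ with $j\leq K\ell(k)$ has $2e\leq(A-|k-b|)_+$};\\
\Far(A,K)&\colon\ \text{every cut $(k,j)$ with $j\leq K\ell(k)$ and $k\geq A$ has $r=0$}.
\end{align*}
Each becomes weaker when $A$ increases or $K$ decreases. By~\eqref{eq:trivial}, $\Near(n,K)$ always holds, and
\begin{equation}\label{eq:convert}
\Near(A,K)\Rightarrow\Far(A+b,K),\qquad\Far(A,K)\Rightarrow\Near(A+b,K).
\end{equation}

We have two ways to reduce $A$ at the cost of reducing $K$. The first is general but wasteful, and we can afford it only a bounded number of times. The second applies only when $A$ is much larger than $b$, but can be repeated $O(\log m)$ times.

\begin{lemma} \label{lem:near}
Let $A\leq n$ and $D=\max(A,b)$. Suppose that $b^{0.1}\leq K\leq D^{0.96}$ and $A'\geq\max(A-D/512,\,Kb^{0.01})$. Then the event that $\Near(A,2K)$ holds and $\Near(A',K/2)$ fails is negligible.
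\end{lemma}

\begin{proof}
First consider a cut with $j\leq K\ell(k)$ and $\ell(k)\leq D/16$. We claim that
\begin{equation}\label{eq:edge}
\text{either $e=0$, or else $A\geq4b$ and $k\leq A/16$.}
\end{equation}
If $n-k\leq D/16$, then~\eqref{eq:slopes} gives $x_{k+1}\leq m-k+K+1<-b/2$. If $k\leq D/16$ and $A<4b$, then $k\leq b/4$, and~\eqref{eq:slopes} gives $x_k\geq m-k-K>(n-b)/2$. In both cases $e=0$ by Lemma~\ref{lem:range}, which proves~\eqref{eq:edge}. In the second alternative of~\eqref{eq:edge} we have $k+b\leq A'$. So by~\eqref{eq:trivial} all these cuts satisfy the inequality required by $\Near(A',K/2)$.

Let $\D$ consist of the cuts with $j\leq K\ell(k)$ and $\ell(k)>D/16$. Put $\theta=1/(2K)$ and $\mu=\theta^2/8$, so that $\mu K=\theta/16$, and put
\[G_1=e^{\theta(A+b-k)/2+\mu(j-Kk)},\qquad G_2=e^{\theta(A+b-k)/2+\mu(j-K(n-k))}.\]
By Lemma~\ref{lem:pile}, the firings that create cuts in $\D$ have $\theta h\leq1.05$, and for both $G_1$ and $G_2$ we have $|\tau-\theta/2|\leq2.01\mu K<0.13\,\theta$. So $G_1$ and $G_2$ are constant multiples of admissible functions.

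We check that $\Near(A,2K)$ implies
\begin{equation}\label{eq:boundary}
e^{\theta r}\leq1+e^{\theta(b-k)}+G_1+G_2\qquad\text{on $\partial\D$}.
\end{equation}
By Lemma~\ref{lem:pile}, a parent differs from its child by at most $2.1K$ in rank and at most $3K^2$ in height. So every $(k,j)\in\partial\D$ has $j\leq2K\ell(k)$, and therefore $r\leq\max(0,\,b-k,\,(A+b-k)/2)$. If $j>K\ell(k)$, then one of $G_1,G_2$ is at least $e^{\theta(A+b-k)/2}$, and~\eqref{eq:boundary} holds. Otherwise~\eqref{eq:edge} applies. If $e=0$, then~\eqref{eq:boundary} is clear. If $A\geq4b$ and $k\leq A/16$, then $G_1\geq e^{\theta((A+b-k)/2-k/16)}\geq e^{\theta b}\geq e^{\theta r}$.

Now take $(k,j)\in\D$ with $j\leq K\ell(k)/2$. Apply Lemma~\ref{lem:compare}, choosing as $f$ whichever of $1$ and $e^{\theta(b-k)}$ is larger at this $k$, and as $U$ the other three terms of~\eqref{eq:boundary}. Dividing by $f$ gives
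\[\E\big[(e^{\theta e}-1)\mathbf{1}_{\Near(A,2K)}\big]\leq e^{-\theta|k-b|}+2e^{\theta(A-|k-b|)/2-\theta D/512}.\]
If the error violates $\Near(A',K/2)$, then it is at least $1$ and exceeds $(A'-|k-b|)/2$, so the quantity in parentheses is at least $\frac\theta2e^{\theta(A'-|k-b|)/2}$. By Markov's inequality, this happens together with $\Near(A,2K)$ with probability at most
\[\tfrac2\theta\big(e^{-\theta A'/2}+2e^{-\theta D/1024}\big).\]
This is negligible, since $\theta A'\geq b^{0.01}/2$ and $\theta D\geq D^{0.04}/2$.
\end{proof}

\begin{lemma} \label{lem:far}
Let $10^5b\leq A\leq n/100$ and $A'=0.99A$. Then the event that $\Far(A,A^{0.95})$ holds and $\Far(A',(A')^{0.95})$ fails is negligible.
\end{lemma}

\begin{proof}
Put $K=A^{0.95}$, and note that $(A')^{0.95}\leq0.9905K$. Let $\D$ consist of the cuts with $0.98A<k<A$ and $j\leq Kk$. Put $\theta=1.4/K$ and $\mu=\theta^2/12$, so that $\mu K=7\theta/60$. Take $f=1$ and
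\[U=e^{\theta b}\Big(e^{-\theta(k-0.98A)}+2e^{\mu(j-Kk)+\theta(A-k)/10}\Big).\]
By Lemma~\ref{lem:pile}, the relevant piles have $\theta h\leq1.46$ and slopes in $[-0.03K,1.01K]$. For the second term of $U$ we have $\nu=\mu K+\theta/10$, so $\tau\in[0.098\,\theta,\,0.23\,\theta]$. Since $0.99\cdot0.098\cdot0.902>1/12$, condition~\eqref{eq:admissible} holds.

Consider $(k,j)\in\partial\D$, and recall that $r\leq b$. If $k\leq0.98A$, the first term of $U$ is at least $e^{\theta b}$. If $j>Kk$, the second term is at least $e^{\theta b}$, because $\theta(k-A)\leq\theta h\leq3/2$. Otherwise $k\geq A$ and $j\leq Kk$, so $r=0$ on $\Far(A,K)$. Thus $\Far(A,K)$ implies the event $\mathcal{E}$ of Lemma~\ref{lem:compare}.

Cuts with $k\geq A$ are already covered by $\Far(A,K)$. If $A'\leq k<A$ and $j\leq0.9905Kk$, then
\[\mu(j-Kk)+\frac{\theta(A-k)}{10}\leq\theta A\Big(-\frac7{60}\cdot0.0095\cdot0.99+0.001\Big)\leq-\frac{\theta A}{11000}.\]
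As $b\leq A/10^5$, we get $U\leq3e^{-\theta A/13000}$ at such a cut. By Lemma~\ref{lem:compare}, the probability that $\Far(A,K)$ holds and $r\geq1$ there is at most $U/\theta$. This is negligible, since $\theta A=1.4A^{0.05}$.
\end{proof}

\begin{prop} \label{prop:confine}
The failure of $\Near(b^{1/4},10)$ is negligible.
\end{prop}

\begin{proof}
We discard negligible events without comment. We first show that $\Near(A,b^{0.95})$ holds with $A=\min(n,10^7b)$. This is trivial if $n\leq10^7b$. Otherwise, start from $\Near(n,n^{0.955})$. A bounded number of applications of Lemma~\ref{lem:near} gives $\Near(n/200,n^{0.95})$, and hence $\Far(n/100,(n/100)^{0.95})$ by~\eqref{eq:convert}. Apply Lemma~\ref{lem:far} until the first parameter drops below $10^5b$, which takes $O(\log m)$ steps. Then~\eqref{eq:convert} gives $\Near(2\cdot10^5b,\,b^{0.95})$, as required.

In particular $\Near(A,b^{0.2})$ holds. Each further application of Lemma~\ref{lem:near} divides the second parameter by $4$ and lowers the first by $b/512$, or to $b^{1/4}$ if that is larger. A bounded number of applications finishes the proof.
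\end{proof}

\section{Removing the remaining errors} \label{sec:last}

Say that $\bar\lambda$ \emph{respects} $b$ if the chips $1,\ldots,b$ occupy its $b$ rightmost positions. Recall that $B=\lceil m^\varepsilon\rceil$. By symmetry, Theorem~\ref{thm:schedule} follows from the two propositions of this section.

\subsection{Thresholds away from the ends}

\begin{prop} \label{prop:bulk}
For $B\leq b\leq m$ and every schedule, the event that $\bar\lambda$ does not respect $b$ is negligible.
\end{prop}

\begin{proof}
Put $A=b^{1/4}$ and $J=\lfloor b/10\rfloor$. Consider a firing that lowers $w_k$ from $j+1$ to~$j$, where $|k-b|\leq A+5$ and $j\leq J$. Applying~\eqref{eq:slopes} at $k$ and then at its neighbors shows that the slopes near $k$ lie in $\{-1,0,1\}$. So there are only two possibilities.
\begin{itemize}
\item The pile has size two and slopes $(1,0)$ or $(0,-1)$. Its ends have heights $j$ and $j+1$ in some order.
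\item The pile has size three and slopes $(1,0,-1)$. Both its ends have height $j$.
\end{itemize}
In either case the cut $(k,j)$ is created. In the second case, \eqref{eq:concave} shows that all earlier slopes are nonnegative and all later slopes are nonpositive. The firing is therefore the one that lowers $\max w$ from $j+1$ to $j$, which we call the \emph{summit} firing of level $j$. No cut of height $j$ is created after it.

Call level $j$ \emph{bad} if its summit firing has three chips and the fired pair is not the smallest and the largest of them. Otherwise call it \emph{good}. Each level is good with probability at least $1/3$, independently of the others. By Hoeffding's inequality and Proposition~\ref{prop:confine}, we may assume that at least $J/4$ of the levels $1,\ldots,J$ are good and that $\Near(A,10)$ holds.

For $0\leq j\leq J$ and $|k-b|\leq A+5$, put
\[\eta_j(k)\coloneqq2r(k,j)+k-b\geq|k-b|.\]
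Equality holds when $|k-b|\geq A$, and we extend $\eta_j$ by $|k-b|$ to all other $k$. The function $\eta_j$ is a path with steps $\pm1$. Indeed, the cuts $(k,j)$ and $(k+1,j)$ are either created together, or the earlier one is a parent of the later one, by the list above. In both cases exactly one chip lies between them. Define the \emph{area} of such a path to be $\frac12\sum_k(\eta(k)-|k-b|)$. By $\Near(A,10)$, the area of $\eta_J$ is at most $A^2$.

Suppose a pile of size two or three fires its smallest and largest chips, as always happens for size two. If $y$ and $y'$ are the values of $2r+k-b$ at its ends $p$ and $p+h$, then the value at a created cut $k$ is
\begin{equation}\label{eq:lowest}
\max\big(y-(k-p),\ y'-(p+h-k)\big).
\end{equation}
Any other choice in a pile of size three changes the resulting order by an adjacent transposition. Let $\bar\eta_j$ be obtained from $\eta_j$ by using the values~\eqref{eq:lowest} for the summit firing of level $j$, if that firing creates one of the cuts under consideration. Let $a_j$ be the area of $\bar\eta_j$. Then the area of $\eta_j$ is at most $a_j+1$, and it equals $a_j$ if level $j$ is good.

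We claim that for $j<J$ we have $\bar\eta_j\leq\eta_{j+1}$, with a gap of at least $2$ at every local maximum of $\eta_{j+1}$. This is clear where $|k-b|\geq A$. For the other cuts of height $j$, argue in their order of creation. Each parent has height $j$ or $j+1$, and no parent comes from the summit firing of level $j$. So by induction $y\leq\eta_{j+1}(p)$ and $y'\leq\eta_{j+1}(p+h)$. Since $\eta_{j+1}$ has steps $\pm1$, the value~\eqref{eq:lowest} is at most $\eta_{j+1}(k)$, and at most $\eta_{j+1}(k)-2$ if $k$ is a local maximum. This proves the claim.

A path of positive area has a local maximum. Hence $a_j\leq a_{j+1}$ always, and $a_j\leq(a_{j+1}-1)_+$ if level $j+1$ is good. As $J/4>A^2\geq a_J$, we conclude that $a_0=0$. The summit firing of level $0$ is the last move, so $\bar\eta_0(b)=0$ says that $\bar\lambda$ respects $b$.
\end{proof}

\subsection{Thresholds near the ends}

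\begin{prop} \label{prop:ends}
For every $B$-balanced schedule, the event that $\bar\lambda$ does not respect some $b\leq B$ is negligible.
\end{prop}

\begin{proof}
Consider the firing that lowers $w_k$ from $j+1$ to $j$, where $0\leq j<k\leq2B$. Since the schedule is balanced, $\max w>4B$ just before it.

At that time $\sigma_k\leq1$, since otherwise~\eqref{eq:concave} would give $w_k\geq k+1$. So $\sigma_{k+1}=\sigma_k-1\leq0$. If $\sigma_{k+1}$ or $\sigma_{k+2}$ were negative, then by~\eqref{eq:concave} the maximum of $w$ would be attained at a rank at most $k$. The slopes there are at least $-1$ by~\eqref{eq:slopes}, so we would have $\max w\leq w_k+k\leq4B$. Hence $(\sigma_k,\sigma_{k+1})=(1,0)$, and $k+1$ is not interior to the pile. Nor is $k-1$, since $\sigma_{k-1}=2$ would also give $w_k\geq k+1$. So the pile has size two, the parents are $(k-1,j)$ and $(k+1,j+1)$, and for every threshold
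\begin{equation}\label{eq:bubble}
r(k,j)=\max\big(r(k-1,j)-1,\ r(k+1,j+1)\big).
\end{equation}

By Proposition~\ref{prop:confine} with threshold $B$, we may assume that none of the chips $1,\ldots,B$ lies to the left of any cut $(2B,j)$ with $j\leq2B$. Let $b\leq B$. We claim that $r(k,j)\leq(b-k+j)_+$ at all cuts with $j\leq k\leq2B$. This is trivial for $j=k$, and it holds by assumption for $k=2B$. For the other cuts it follows from~\eqref{eq:bubble} by induction on the time of creation. In particular $r(b,0)=0$. The cut $(b,0)$ is created before the last move, as the schedule is balanced, so $\bar\lambda$ respects $b$.
\end{proof}

\section{Step-by-step protocols are balanced} \label{sec:balanced}

Labels play no role in this section. We run the $\gamma$-protocol in continuous time, letting each pile of size $h$ fire at rate $\gamma(h)$. This does not change the law of the schedule. Constants may depend on $\gamma$. The proof is a race: the slope at the right end flattens quickly, while the maximum height falls slowly. In both lemmas the process starts from any state that can occur in a run.

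\subsection{The ends flatten quickly}

\begin{lemma} \label{lem:fast}
Let $q\geq1$ and $1\leq L\leq n/2$ be integers, and suppose that at time $0$ we have $w_k\leq\varphi(k)\coloneqq q\min(k,L)$ for all $k$.
\begin{enumerate}[(a)]
\item If $q\geq2$, then with probability at least $1-e^{-L/40}$ we have $w_k\leq(q-1)k$ for all $k$ at time $5.4L$.
\item If $q=1$ and $2B\leq L$, then with probability at least $1-(2/e)^L(4L)^{2B}$ we have $w_k=0$ for all $k\leq2B$ at time $2L$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\leq u,v\leq L$, let $S(u,v)$ be the statement
\[w_k\leq\varphi(k)-\min(u,v),\qquad\text{where } k=L+u-v.\]
Once true, it stays true. If $uv=0$, it holds at time $T(u,v)\coloneqq0$. Otherwise let $T(u,v)$ be the first time, no earlier than $T'\coloneqq\max(T(u-1,v),T(u,v-1))$, at which $S(u,v)$ holds.

From time $T'$ on, the statements $S(u-1,v)$, $S(u,v-1)$, and $S(u-1,v-1)$ all hold. As long as $S(u,v)$ fails, we therefore have $w_k=\varphi(k)-\min(u,v)+1$ and
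\[w_{k-1}+w_{k+1}\leq2w_k-1.\]
To check this inequality, note that if $u\neq v$ then $\varphi$ is linear at $k$ and $\min(u-1,v)+\min(u,v-1)=2\min(u,v)-1$. If $u=v$, this sum is $2\min(u,v)-2$, but the second difference of $\varphi$ at $k=L$ is $-q\leq-1$. By~\eqref{eq:interior}, $k$ is interior to a pile, so $w_k$ is being lowered at rate at least $1$.

Hence, given the history up to $T'$, the delay $T(u,v)-T'$ is dominated by an exponential variable of mean $1$. For $0<s<1$, induction gives
\[\E\,e^{sT(u,v)}\leq\frac{\E\,e^{sT(u-1,v)}+\E\,e^{sT(u,v-1)}}{1-s}\leq\binom{u+v}{u}(1-s)^{-(u+v)}.\]

For (a), take $s=5/8$. Then $\Pr(T(L,L)>5.4L)\leq(16/3)^{2L}e^{-3.375L}\leq e^{-L/40}$. At time $T(L,L)$ all the statements hold, so $w_k\leq\varphi(k)-(L-|k-L|)_+\leq(q-1)k$ for all $k$.

For (b), the statement $S(k,L)$ says that $w_k=0$. Take $s=1/2$ and apply Markov's inequality to $T(2B,L)$.
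\end{proof}

\subsection{The maximum falls slowly}

\begin{lemma} \label{lem:slow}
There is $c>0$ such that the following holds for all large $H\leq n/10$. If $\max w=H$ at time $0$ and $t\leq3H$, then with probability at least $1-e^{-cH}$ we have $\max w\geq H-t/3-H/1000$ at time $t$.
\end{lemma}

\begin{proof}
By symmetry, suppose that the maximum is attained at $k^*\leq n/2$. Put $\Lambda=\lfloor H/10^4\rfloor$ and $I=\{k^*+\Lambda+1,\ldots,k^*+2\Lambda\}$. All heights stay at most $H$. So by~\eqref{eq:slopes}, at all times $\sigma_i\geq-1$ for $i\leq k^*+3\Lambda$, and $\sigma_i\leq2H/\Lambda+1=O(1)$ for $i\geq k^*+\Lambda/2$. In particular $w_i\geq H-2\Lambda$ on $I$ at time $0$, and all piles meeting or adjacent to $I$ have bounded size.

The gaps $g_i\coloneqq x_i-x_{i+1}=1+\sigma_{i+1}-\sigma_i$ lie in $\{0,1,2\}$. Let $Z_a$ be the number of $i\in I$ with $g_i=a$. Since the slopes are bounded, $Z_0-Z_2=O(1)$. By~\eqref{eq:concave}, between any two gaps equal to $2$ there is a gap equal to $0$. So if we delete the ones from the word $(g_i)_{i\in I}$, the resulting word has only $O(1)$ adjacent pairs of zeros. It follows that only $O(1)$ piles of size at least three meet $I$, and that only $O(1)$ ones are adjacent to two zeros.

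Consider
\[\Psi\coloneqq\sum_{i\in I}w_i-\frac{Z_0}3.\]
Suppose that a pile of size two fires, with interior rank $i\in I$ not an endpoint of $I$. Then $g_i$ changes from $0$ to $2$, and $g_{i\pm1}$ each decrease by one. If $n_i$ of these two neighbors were equal to $1$, then $\Psi$ changes by $-(2+n_i)/3$. Such piles fire at rate $1$, and $\sum n_i\leq Z_1+O(1)$. Only $O(1)$ other piles can affect $\Psi$, each with bounded rate and bounded effect. So the drift of $\Psi$ is at least
\[-\frac{2Z_0+Z_1}3-O(1)=-\frac\Lambda3-O(1).\]

The jumps of $\Psi$ are bounded and occur at total rate $O(\Lambda)$. Hence there is a constant $C$ such that
\[\exp\big(-s\Psi_t-s(\Lambda/3+C)t-Cs^2\Lambda t\big)\]
is a supermartingale for each $0<s\leq1$. Take $s$ to be a small constant and recall that $t=O(\Lambda)$. We find that $\Psi_t\geq\Psi_0-(\Lambda/3+C)t-\Lambda^2$, except with probability at most $e^{-cH}$. Then at time $t$,
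\[\max w\geq\Psi_t/\Lambda\geq H-t/3-3\Lambda-O(1)\geq H-t/3-H/1000.\qedhere\]
\end{proof}

\subsection{The race}

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
Put $B=\lceil m^{1/50}\rceil$. It suffices to show that, outside a negligible event, $\max w>4B$ at the first time when $w_1=\cdots=w_{2B}=0$. The same then holds at the other end by symmetry, and the later of the two times shows that the schedule is balanced.

Start at the first time when $\max w=H_0\coloneqq\lfloor n/10\rfloor$. By~\eqref{eq:interior} we have $\sigma_i\geq\sigma_1-i+1$, and summing over $i\leq\sigma_1$ gives $H_0\geq\sigma_1^2/2$. By~\eqref{eq:concave}, it follows that $w_k\leq q_0k$ for all~$k$, where $q_0\coloneqq\lfloor\sqrt{2H_0}\rfloor+1$.

We now proceed in rounds. Suppose that a round begins with $\max w=H$ and $w_k\leq qk$ for all $k$, where $q\geq2$. Assume for the moment that
\begin{equation}\label{eq:room}
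H/q\geq m^{1/45}.
\end{equation}
Put $q'=\lfloor0.95q\rfloor$ and $S=\sum_{i=q'+1}^q1/i$, so that $S\leq1/2$. The round lasts for time
\[t\coloneqq5.4\sum_{i=q'+1}^q\lceil H/i\rceil\leq5.4(SH+q)\leq3H.\]
Apply Lemma~\ref{lem:fast}(a) successively for the slopes $i=q,q-1,\ldots,q'+1$, with $L=\lceil H/i\rceil$, and apply Lemma~\ref{lem:slow} to the whole round. Outside a negligible event, the round ends with $w_k\leq q'k$ for all $k$, and with maximum height
\[H'\geq H(1-1.8S-0.002).\]

The last factor is always at least $0.09$. As $q\to\infty$, it tends to
\[1-1.8\log(1/0.95)-0.002>0.9056,\]
while $(q'/q)^{1.95}$ tends to $0.95^{1.95}<0.9049$. So the ratio $H/q^{1.95}$ does not decrease in any round in which $q$ exceeds a certain absolute constant. In the remaining rounds, which are bounded in number, it decreases by at most a constant factor overall. Initially this ratio is of order $m^{1/40}$. Hence $H\geq c\,m^{1/40}q^{1.95}$ throughout, which justifies~\eqref{eq:room} by induction.

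After $O(\log m)$ rounds we reach $q=1$, with $H\geq c\,m^{1/40}$. Now wait for time $2H$. We have $B\log H=o(H)$, so Lemma~\ref{lem:fast}(b) with $L=H$ gives $w_k=0$ for all $k\leq2B$, outside a negligible event. At the same time, Lemma~\ref{lem:slow} gives $\max w\geq H/3-H/1000>4B$, again outside a negligible event.
\end{proof}

\section{The uniform protocol and other future directions} \label{sec:future}

\subsection{The uniform protocol}

Under protocol (3), a schedule has probability proportional to $\prod\binom h2$, the product being over its firings. By Theorem~\ref{thm:schedule}, a positive answer to the following question would settle the last case of Conjecture~\ref{conj:main}.

\begin{question}
Is there $\varepsilon>0$ such that a schedule chosen with these weights is $\lceil m^\varepsilon\rceil$-balanced with probability tending to $1$?
\end{question}

The argument of Section~\ref{sec:balanced} does not apply here. Under protocol (3) the chance that a pile fires next depends on the whole configuration, and piles near the ends may be much slower than piles near the maximum.

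\subsection{The location of the last move}

Theorem~\ref{thm:balanced} keeps the last move at distance at least $m^{1/50}$ from the ends of the line. We expect it to be much closer to the origin. Its law is also the law of the location of the transposition, when the run fails to sort.

\subsection{Other root systems}

Central-firing from the origin also fails to be confluent in some other types~\cite{GHMP2}. The heights $w_k$ make sense for any root system, while our two-colorings use the linear order of the chips. It would be interesting to know for which of the classical families the law of the outcome is again governed by a bounded number of moves.

\end{document}
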